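\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\scr}{{\normalfont\textsc{Screen}}}
\newcommand{\run}{{\normalfont\textsc{Run}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\crit}{crit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Nearly Minimax Regret for Every Pattern\\ of Noisy Side Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trying one option often reveals something about the others, with an accuracy that depends on the pair. Wu, Gy\"orgy and Szepesv\'ari (2015) modeled this as a $K$-armed bandit in which playing arm $i$ returns a Gaussian observation of every arm $j$, with a known and possibly infinite variance $\sigma_{ij}^2$. The finite-horizon minimax regret for a general variance matrix has remained open.

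We determine it up to a factor $O(\sqrt{\log\log K})$. For means in $[0,1]$, every matrix with $\sigma_{ij}\ge1$ and every horizon, we give a polynomial-time algorithm whose worst-case regret is within this factor of the optimum. Smaller positive variances cost an additive $K$. The guarantee also holds for stochastic bandits with an arbitrary feedback graph, where the general bounds known before lose powers of $\log K$. The regret is governed by an entropic version of the fractional packing number, and we show that this description must lose a power of $\log\log K$.
\end{abstract}

\section{Introduction}
In a multi-armed bandit, a learner hears only about the arm it plays. Many decisions are more informative. An offer made to one user of a social network says something about how her friends would respond, and a sensor measures nearby sites well and distant sites poorly. The learner may then want to play an arm that it knows to be bad, because that arm observes the promising ones accurately.

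Wu, Gy\"orgy and Szepesv\'ari~\cite{WGS15} described such problems by a matrix of observation variances. Their algorithms cover the case where all finite variances are equal, so that the matrix is a graph. They asked for algorithms that handle any matrix, and for a finer measure of difficulty than the division into strongly and weakly observable problems. Atsidakou et al.~\cite{APCSS22} later solved the asymptotic problem, in which the means are fixed and the horizon tends to infinity. They listed minimax optimality at a finite horizon as open.

We study this question one matrix at a time. Given the matrix and the horizon, the benchmark is the smallest worst-case regret of any algorithm tailored to them. An algorithm that approximates this benchmark has to find the best tradeoff between information and cost for whatever matrix it is given.

Our main result is an efficient algorithm with approximation ratio $O(\sqrt{\log\log K})$, independent of the horizon. The algorithm first screens the candidate arms together, at low confidence, and then measures a few of them individually, at high confidence. Our lower bound shows that any algorithm with small regret, however adaptive, yields a cheap two-stage plan of this kind.

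\paragraph{Organization.} Section~\ref{sec:related} reviews earlier work, Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results} states the results. We prove the lower bound in Section~\ref{sec:lower} and analyze the algorithm in Section~\ref{sec:upper}. Section~\ref{sec:examples} contains two examples, and Section~\ref{sec:conclusions} lists open questions.

\section{Related Work}\label{sec:related}
Mannor and Shamir~\cite{MS11} introduced feedback graphs, and Alon et al.~\cite{ACDK15} classified their adversarial regret at long horizons up to logarithmic factors. Sharper bounds are known in terms of the fractional weak domination number~\cite{CHLZ21} and for undirected graphs~\cite{EECC23}. Chen, He and Zhang~\cite{CHZ23} found the exact order $\sqrt{T\sum_k\log(m_k+1)}$ for disjoint cliques of sizes $m_k$. We do not improve on such results for special families.

Closest to our work is that of Koc\'ak and Carpentier~\cite{KC23}. They determine the adversarial regret at every horizon, up to logarithmic factors, for graphs with all self-loops. We borrow their device of maximizing over a set of candidate arms, with a small cost for plays inside the set and a unit cost outside. Their covering program asks for the same precision on every candidate. It therefore misses a factor $\sqrt{\log K}$ already under full information.

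For unequal noise levels, Wu et al.~\cite{WGS15} prove finite-time lower bounds by moving one mean up or down. Our Lemma~\ref{lem:coverage} is an argument of that type. Koc\'ak, Neu and Valko~\cite{KNV16} bound the regret in an adversarial model by an \emph{effective independence number}, and ask whether this number characterizes the minimax regret. General theories based on the decision-estimation coefficient~\cite{FKQR21} or the information ratio~\cite{Lat22} cover many feedback models, but leave gaps that are logarithmic or larger.

Our algorithm builds on phased elimination~\cite{AO10} and on exploration by covering programs~\cite{BES14}. Joint screening followed by individual tests goes back to Dorfman~\cite{Dor43}.

\section{Model}\label{sec:model}
There are $K\ge2$ arms with unknown means $\mu\in[0,1]^K$. The learner knows the horizon $T$ and a matrix $W$ of \emph{precisions} $w_{ij}=\sigma_{ij}^{-2}$. Except in Corollary~\ref{cor:general}, we take $w_{ij}\in[0,1]$. In round $t$ the learner plays an arm $I_t$. For every $j$ with $w_{I_tj}>0$, it receives an independent Gaussian observation with mean $\mu_j$ and variance $1/w_{I_tj}$. With $\mu^*=\max_j\mu_j$, let
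\[
\reg(\alg):=\sup_{\mu\in[0,1]^K}\E\sum_{t=1}^T(\mu^*-\mu_{I_t}),
\qquad \opt:=\inf_{\alg}\reg(\alg),
\]
where algorithms may be randomized. We assume that no column of $W$ is zero. (Otherwise Lemma~\ref{lem:coverage} with $\ep=1$ gives $\opt\ge T/32$, and every algorithm is a constant approximation.) All implicit constants are universal, and we write
\[
\ell:=5+\ln K,\qquad h:=\ln\ell .
\]

\paragraph{Other noise distributions.} The upper bound uses only property (U) below, and the lower bound only property (L). In both, every round draws fresh observations.
\begin{itemize}
\item[(U)] The observation of $j$ made by $i$ has mean $\mu_j$ and is sub-Gaussian with variance proxy $1/w_{ij}$.
\item[(L)] The observations in a round are independent, and the law of the observation of $j$ made by $i$ depends on $\mu$ only through $\mu_j$. For $\mu_j,\mu_j'\in[1/4,3/4]$, the KL divergence between the two laws is at most $16w_{ij}(\mu_j-\mu'_j)^2$.
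\end{itemize}

\paragraph{The entropic packing number.} Fix an accuracy $\ep\in(0,1]$ and a set $S$ of candidate arms. Give arm $i$ the cost $c_i=\ep$ if $i\in S$ and $c_i=1$ otherwise. For an allocation $n\in\mathbb R_{\ge0}^K$, define
\[
x_j(n):=\sum_i n_iw_{ij},\qquad a_j:=\min_i\frac{c_i}{w_{ij}} .
\]
Thus $x_j(n)$ is the precision that $n$ collects on $j$, and $a_j$ is the cost of one unit of precision on $j$ alone. Let
\[
\Phi(S,\ep):=\min_{n\ge0}\Big(c\cdot n+\sum_{j\in S}a_je^{-x_j(n)}\Big),
\qquad \Phi(\ep):=\max_{|S|\ge2}\Phi(S,\ep).
\]
The first term pays for screening, and the second for checking the false alarms one by one. The name comes from the dual program, which maximizes $\sum_{j\in S}y_j\ln(ea_j/y_j)$ over $y\ge0$ with $\sum_{j\in S}w_{ij}y_j\le c_i$ for all $i$.

For a positive function $F$ on $(0,1]$, define the \emph{critical accuracy}
\[
\crit(F):=\inf\big(\{\ep\in(0,1]:F(\ep)\le\ep^3T\}\cup\{1\}\big).
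\]
It balances an exploration cost $F(\ep)/\ep^2$ against the loss $\ep T$ from settling for an $\ep$-optimal arm. Finally, put $\Psi:=T\crit(\Phi)$.

\section{Our Results}\label{sec:results}
A natural first attempt is to discard weak observations and treat the rest as a graph. Let $\alpha(\eta)$ be the independence number of the graph of pairs with $w_{ij}\ge\eta$. The effective independence number of~\cite{KNV16}, for edge weights $\sqrt{w_{ij}}$, is $\alpha^*=\min_{0<\eta\le1}\alpha(\eta)/\eta$. It suggests the rate $\sqrt{\alpha^*T}$. A simple example shows that this rate can be off by a polynomial factor, even at long horizons.

\begin{theorem}\label{thm:alpha}
For every square $K\ge4$ there is a matrix with $\alpha^*=K$ such that $\opt=O(K^{1/4}\sqrt{h\ell T})$ for all $T$.
\end{theorem}

Our algorithm, $\scr$, uses the whole matrix. The following is our main result.

\begin{theorem}\label{thm:main}
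$\scr$ runs in time polynomial in $T$ and the size of $W$. For every $K$, $T$ and $W\in[0,1]^{K\times K}$,
\[
\reg(\scr)\le O(\sqrt h)\cdot\opt .
\]
\end{theorem}

The proof also identifies the value of the problem.

\begin{theorem}\label{thm:formula}
For every $K$, $T$ and $W\in[0,1]^{K\times K}$, we have $\Omega(\Psi/\sqrt h)\le\opt\le O(\sqrt h\,\Psi)$.
\end{theorem}

For example, $\Phi(\ep)/\ep$ equals $K$ under bandit feedback, $1+\ln K$ under full information, and $\sum_k(1+\ln m_k)$ for disjoint cliques. In each case $\Psi$ has the known minimax order. In general, a power of $h$ is needed in Theorem~\ref{thm:formula}.

\begin{theorem}\label{thm:gap}
For infinitely many $K$ there is a matrix $W\in\{0,1\}^{K\times K}$ such that $\opt=O(\Psi/h^{1/3})$ for all large $T$.
\end{theorem}

The main result extends to bounded rewards and to small variances.

\begin{corollary}\label{cor:graph}
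Theorems~\ref{thm:main} and~\ref{thm:formula} hold for every directed feedback graph with adjacency matrix $W$, when the reward vectors are drawn i.i.d.\ from an unknown distribution on $[0,1]^K$.
\end{corollary}

\begin{corollary}\label{cor:general}
For Gaussian observations with arbitrary finite precisions, a variant of $\scr$ has regret at most $O(\sqrt h)\cdot\opt+K$. Its running time is also polynomial in $\max_{i,j}w_{ij}$.
\end{corollary}

\paragraph{Technical Highlight.} For the lower bound, we take any good algorithm and record its average allocation when all candidates are tied. If a candidate begins to look best, the algorithm must make extra plays to confirm it. One play might confirm many candidates at once. However, products of the candidates' likelihood ratios are martingales, and this limits each arm to serving about $\log K$ more false alarms than its average share. So checking the false alarms individually costs at most about $\log K$ times the budget. False alarms decay exponentially with the screening effort, and a factor $\log\log K$ in effort removes this loss.

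The difficulty in the upper bound is selection bias. We cannot afford a union bound over the arms, so some bad arms survive, and an optimized allocation may rely on exactly those arms. We therefore audit an arm as soon as its planned use becomes large compared with the cost of measuring it.

\section{The Lower Bound}\label{sec:lower}
Both bounds go through a variant of $\Phi$. Call $n\ge0$ a \emph{$b$-design} for $(S,\ep)$ if
\[
c\cdot n\le b,\qquad x_j(n)\ge1\ \text{ for all }j\in S,\qquad \sum_{j\in S}a_je^{-x_j(n)}\le\ell b .
\]
Let $B(\ep)$ be the least $b$ such that every $S$ with $|S|\ge2$ has a $b$-design.

\begin{lemma}\label{lem:basic}
We have $B/e\le\Phi\le(2+h)B$. If $F$ is a positive multiple of $B$ or $\Phi$, then $F(\ep)/\ep$ is nonincreasing, and $\crit(\gamma F)\le\sqrt\gamma\crit(F)$ for all $\gamma\ge1$.
\end{lemma}
\begin{proof}
Take a minimizer for $\Phi(S,\ep)$, and buy one more unit of precision on each $j\in S$ with $x_j<1$. This costs $a_j\le e\cdot a_je^{-x_j}$, so we get an $e\Phi(S,\ep)$-design. Conversely, if $n$ is a $b$-design, then $(1+h)n$ has objective value at most $(1+h)b+e^{-h}\ell b=(2+h)b$.

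Multiplying $\ep$ by a factor at least $1$ multiplies each $c_i$ and $a_j$ by at most that factor. This gives the monotonicity. So if $F(\ep)\le\ep^3T$ and $\sqrt\gamma\ep\le1$, then $\gamma F(\sqrt\gamma\ep)\le(\sqrt\gamma\ep)^3T$. The last claim follows, since $\crit$ never exceeds $1$.
\end{proof}

\begin{theorem}\label{thm:lower}
Under (L), $\opt\ge T\crit(B)/182$.
\end{theorem}

\subsection{The Average Allocation}
Fix $\ep\in(0,1]$, an algorithm with regret at most $\ep T/32$, and a set $S$ with $|S|\ge2$. We will extract a $32\ep^3T$-design for $(S,\ep)$.

Let $P_0$ be the law of the interaction when the means are $1/2$ on $S$ and $0$ elsewhere. For $j\in S$, obtain $P_j$ and $P_j^-$ by raising and lowering $\mu_j$ by $\ep/4$. We write $\E_0$ and $\E_j$ for expectations under $P_0$ and $P_j$. Let $J$ be the arm played in a uniformly random round. Let $\mathcal F_t$ be generated by the index of that round, the algorithm's random seed, and the observations of the first $t$ rounds. Then $I_t$ is $\mathcal F_{t-1}$-measurable.

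Let $\bar n_i$ be the expected number of plays of $i$ under $P_0$, and put $k_j:=\ep^2x_j(\bar n)$. Let $\tau$ be the largest $t\le T$ with $\sum_{s\le t}c_{I_s}\le2\ep T$. The event $\{t\le\tau\}$ belongs to $\mathcal F_{t-1}$.

\begin{lemma}\label{lem:coverage}
We have $c\cdot\bar n\le2\ep T$. For each $j\in S$, we have $P_j(\tau<T)\le1/16$, $P_j(J=j)\ge7/8$ and $k_j\ge1/4$.
\end{lemma}
\begin{proof}
Under $P_0$ and $P_j$, a play outside $S$ loses at least $1/2$, so there are at most $\ep T/16$ such plays in expectation. The plays inside $S$ cost at most $\ep T$ in total. This gives the first claim and, by Markov's inequality, the second.

Under $P_j$ every arm other than $j$ loses at least $\ep/4$, and under $P_j^-$ arm $j$ loses $\ep/4$. Hence $P_j(J=j)\ge7/8$ and $P_j^-(J=j)\le1/8$. One of these two laws is therefore at total variation distance at least $3/8$ from $P_0$. By the chain rule, the divergence of $P_0$ from either is at most $k_j$. Pinsker's inequality gives $k_j\ge2(3/8)^2\ge1/4$.
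\end{proof}

\subsection{The Cost of False Alarms}
Put $u_j:=e^{16k_j}$, and let $L_j(t)$ be the likelihood ratio of $P_j$ to $P_0$ on $\mathcal F_t$. Call $j\in S$ \emph{loud} if $P_j(\max_{t\le T}L_j(t)>u_j)>1/2$, and \emph{quiet} otherwise.

\begin{lemma}\label{lem:quiet}
$\sum_{j\text{ quiet}}a_j/u_j\le22\ep^3T$.
\end{lemma}
\begin{proof}
For quiet $j$,
\[
P_0(J=j)\ge\frac{P_j(J=j,\ L_j(T)\le u_j)}{u_j}\ge\frac{3}{8u_j}.
\]
So the sum of $1/u_j$ over quiet arms is at most $8/3$. Since $a_jw_{ij}\le c_i$, we have $a_jx_j(\bar n)\le c\cdot\bar n$. Lemma~\ref{lem:coverage} then gives $a_j\le8\ep^3T$.
\end{proof}

For loud $j$, let $\tau_j$ be the minimum of $\tau$ and the first time at which $L_j>u_j$. Let $m_{ij}$ be the expected number of plays of $i$ in the rounds $t\le\tau_j$ under $P_j$. We first show that raising the mean of a loud arm causes extra plays.

\begin{lemma}\label{lem:extra}
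For loud $j$, we have $a_j\le2\ep^2\sum_ic_i(m_{ij}-2\bar n_i)_+$.
\end{lemma}
\begin{proof}
The event $\{L_j(\tau_j)>u_j\}$ has probability at least $1/2-1/16$ under $P_j$ and at most $1/u_j$ under $P_0$. The divergence between Bernoulli laws with means $p$ and $q$ is at least $p\ln(1/q)-\ln2$. The chain rule up to time $\tau_j$ and data processing give
\[
\ep^2\sum_im_{ij}w_{ij}\ge\frac7{16}\ln u_j-\ln2=7k_j-\ln2\ge2k_j+\frac12,
\]
where we used $k_j\ge1/4$. Thus $2\ep^2\sum_iw_{ij}(m_{ij}-2\bar n_i)_+\ge1$. Multiply by $a_j$ and use $a_jw_{ij}\le c_i$.
\end{proof}

The next lemma limits how far different arms can share their extra plays.

\begin{lemma}\label{lem:loud}
$\sum_{j\text{ loud}}a_j/u_j\le4\ep^3T(1+\ln K)$.
\end{lemma}
\begin{proof}
Let $A_i$ be the deterministic set of loud $j$ with $m_{ij}>2\bar n_i$, and define
\[
Z_i(t):=\sum_{j\in A_i}\frac{\min(L_j(t),u_j)-2}{u_j}.
\]
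The event $\{t\le\tau_j,\ I_t=i\}$ belongs to $\mathcal F_{t-1}$, and on it $L_j(t-1)\le u_j$. Changing measure in each round,
\[
m_{ij}\le\E_0\sum_{t\le\tau}\one\{I_t=i\}\min(L_j(t-1),u_j).
\]
Also $\bar n_i\ge\E_0\sum_{t\le\tau}\one\{I_t=i\}$. By Lemma~\ref{lem:extra} and the definition of $\tau$,
\begin{align}
\sum_{j\text{ loud}}\frac{a_j}{u_j}
&\le2\ep^2\sum_ic_i\sum_{j\in A_i}\frac{m_{ij}-2\bar n_i}{u_j}\notag\\
&\le2\ep^2\,\E_0\sum_{t\le\tau}c_{I_t}Z_{I_t}(t-1)
\le4\ep^3T\cdot\E_0\max_{i,t}Z_i(t)_+ .\label{eq:share}
\end{align}
Since $e^z\le1+2z$ for $z\in[0,1]$ and $e^{-z}\le1/(1+z)$ for $z\ge0$,
\[
e^{Z_i(t)}\le\prod_{j\in A_i}\frac{1+2L_j(t)/u_j}{1+2/u_j}.
\]
Under $P_0$ and given $\mathcal F_{t-1}$, the ratios $L_j(t)/L_j(t-1)$ have mean $1$. They are independent across $j$, because they depend on different observations. The product is therefore a nonnegative martingale that starts at $1$. The maximal inequality and a union bound give $P_0(\max_{i,t}Z_i(t)>z)\le Ke^{-z}$. So the last expectation in~\eqref{eq:share} is at most $1+\ln K$.
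\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $n:=16\ep^2\bar n$. Then $c\cdot n\le32\ep^3T$, and $x_j(n)=16k_j\ge1$ on $S$. By Lemmas~\ref{lem:quiet} and~\ref{lem:loud},
\[
\sum_{j\in S}a_je^{-x_j(n)}\le(26+4\ln K)\,\ep^3T\le\ell\cdot32\ep^3T .
\]
Hence $B(\ep)\le32\ep^3T$ whenever $32\,\opt/T<\ep\le1$. It follows that $\crit(B/32)\le32\,\opt/T$. Lemma~\ref{lem:basic} gives $\crit(B)\le32^{3/2}\,\opt/T\le182\,\opt/T$.\qed

\section{The Upper Bound}\label{sec:upper}
This section proves the following counterpart of Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:upper}
Under (U), $\reg(\scr)=O(T\crit(hB))$.
\end{theorem}

\subsection{The Algorithm}
The algorithm never computes $B$, which is a maximum over exponentially many sets. It guesses the critical accuracy by calling $\run(R)$ for $R=\lceil\log_2T\rceil,\ldots,1,0$, each time with fresh data. A run either \emph{aborts}, and the next run starts, or \emph{commits} to an arm, which is played until the end. If all runs abort, the algorithm plays any arm. It stops after $T$ plays.

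$\run(R)$ has phases $r=0,\ldots,R$, with parameters
\[
\ep_r:=2^{-r},\qquad d_r:=R-r+1,\qquad b_r:=\frac{\ep_r\ep_R^2T}{h},\qquad \lambda_r:=\frac{24hd_r}{\ep_r^2}.
\]
Phase $r$ starts with an active set $S_r$ and a threshold $\theta_r$, where $S_0=[K]$ and $\theta_0=-\infty$. In this phase, set $g_i:=\ep_{r'}$, where $r'\le r$ is the last index with $i\in S_{r'}$. The \emph{price} of arm $j$ is $p_j:=\min_ig_i/w_{ij}$, and $p(Q):=\sum_{j\in Q}p_j$. Prices never increase from one phase to the next.

To \emph{audit} $j$, take an arm $i$ that attains $p_j$, play it $\lceil\ell\lambda_r/w_{ij}\rceil$ times, and estimate $\mu_j$ by the average of these observations. All estimates are clipped to $[0,1]$. A phase has three steps.

\begin{enumerate}
\item \textbf{Plan.} Start with $S=S_r$ and $n=0$. Initially, and after each change of $S$, do the following. If $|S|=1$, commit to its arm. Otherwise compute a $b_r$-design $n^S$ for $(S,\ep_r)$, and abort if there is none.

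Let a virtual clock go from $0$ to $1$, and let $n$ grow at rate $n^S$ for the current $S$. When an arm $i\in S$ first satisfies $\ep_rn_i=\ell^2p_i$, pause the clock and audit $i$. Remove $i$ from $S$ if its estimate is below $\theta_r$. Simultaneous audits are handled one at a time. Audits are the only plays in this step.

\item \textbf{Screen.} Play each arm $i$ an independent $\mathrm{Poisson}(\lambda_rn_i)$ number of times. Estimate each $j\in S$ by the precision-weighted average of its observations in this step, or by $0$ if there are none.

\item \textbf{Eliminate.} Sort $S$ by decreasing screening estimate, and let $Q$ be the longest prefix with $p(Q)\le b_r/\ell^2$. Audit the arms of $Q$ and replace their estimates by the results. Let $M_r$ be the largest estimate in $S$ after this replacement. Set $\theta_{r+1}:=M_r-2\ep_r$, and let $S_{r+1}$ consist of the arms of $S$ with estimate at least $\theta_{r+1}$.
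\end{enumerate}
After phase $R$, the run commits to the arm of $S_{R+1}$ that comes first in the sorted order.

\subsection{Accuracy of a Phase}
Fix $\mu$, a best arm $j^*$ and a run. For the analysis, we let the run continue past the horizon until it aborts or commits.

\begin{lemma}\label{lem:plan}
The audits of phase $r$ have total price at most $2b_r/\ell^2$. If Step~2 is reached, then at that point
\[
g\cdot n\le b_r,\qquad x_j(n)\ge1\ \text{ for }j\in S,\qquad\sum_{j\in S}p_je^{-x_j(n)}\le\ell b_r .
\]
\end{lemma}
\begin{proof}
For any $S'\subseteq S_r$, the costs of $(S',\ep_r)$ satisfy $c_i\ge g_i$, and hence $a_j\ge p_j$. So $g\cdot n\le b_r$ throughout Step~1. An arm audited in that step has $\ell^2p_i\le g_in_i$, so these audits have total price at most $b_r/\ell^2$. The same bound holds for $Q$ by definition.

The final $n$ is a convex combination of $b_r$-designs for supersets of the final $S$. The last two claims follow from the linearity of $x_j$ and the convexity of $e^{-x}$.
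\end{proof}

\begin{lemma}\label{lem:tail}
Let $u>0$. Given the past, an audit in phase $r$ errs by more than $u\ep_r$ with probability at most $2e^{-12\ell hd_ru^2}$. Given the outcome of Step~1, the screening estimate of $j$ does so with probability at most $2e^{-8hd_rx_j(n)u^2}$.
\end{lemma}
\begin{proof}
Let $z=u\ep_r$. By clipping we may assume $z\le1$. A precision-weighted average with total precision $v$ errs by more than $z$ with probability at most $2e^{-z^2v/2}$. An audit has $v\ge\ell\lambda_r$. For screening, we average over the Poisson counts and use $1-e^{-y}\ge2y/3$ on $[0,1/2]$:
\[
\E\,e^{-z^2v/2}=\exp\Big(-\lambda_r\sum_in_i\big(1-e^{-z^2w_{ij}/2}\big)\Big)\le e^{-\lambda_rx_j(n)z^2/3}.\qedhere
\]
\end{proof}

Call an estimate in phase $r$ \emph{accurate} if it errs by at most $\ep_r$. Let $U_r$ be the set of arms whose screening estimate in phase $r$ is inaccurate; it is empty if Step~2 is not reached. Let $G_r$ be the event that all audits of phase $r$ are accurate, $j^*\notin U_r$, and $p(U_r)\le b_r/\ell^3$ at the prices of phase $r$. Put $G:=\bigcap_rG_r$.

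\begin{lemma}\label{lem:good}
Given the history before phase $r$, the event $G_r$ fails with probability at most $5^{-d_r}/\ell$. In particular, $\Pr[G^c]\le1/\ell$.
\end{lemma}
\begin{proof}
Write $d=d_r$. There are at most $2K$ audits, so the probability that any is inaccurate is at most $4Ke^{-12\ell hd}\le\ell^{-3d}$. For a screened arm, $x_j(n)\ge1$ and $hd\ge1$ give $\Pr[j\in U_r]\le2\ell^{-7d}e^{-x_j(n)}$, conditionally on Step~1. For $j^*$ this is at most $\ell^{-3d}$.

By Lemma~\ref{lem:plan}, $\E\,p(U_r)\le2\ell^{1-7d}b_r$. So $p(U_r)>b_r/\ell^3$ has probability at most $2\ell^{4-7d}\le2\ell^{-3d}$. The three bounds sum to $4\ell^{-3d}\le5^{-d}/\ell$.
\end{proof}

Let $f$ be the arm to which the run commits. If it aborts, let $f$ be a best arm among those active at that moment. In either case $f\in S_r$ for every phase $r$ that starts.

\begin{lemma}\label{lem:correct}
On $G_0\cap\dots\cap G_r$, arm $j^*$ is not removed in phases $0,\ldots,r$. If moreover phase $r$ is completed, then $\mu^*-3\ep_r\le\theta_{r+1}\le\mu^*-\ep_r$, and every arm of $S_{r+1}\setminus U_r$ has mean at least $\mu^*-4\ep_r$. On $G$, we have $\mu_f\ge\mu^*-4\ep_R$.
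\end{lemma}
\begin{proof}
We use induction on $r$. An audit of $j^*$ in Step~1 returns at least $\mu^*-\ep_r\ge\theta_r$, so $j^*$ stays. Its estimate in Step~3 is accurate, so $M_r\ge\mu^*-\ep_r$.

If $Q\ne S$, let $q$ be the first arm after $Q$. Then $p(Q\cup\{q\})>b_r/\ell^2>p(U_r)$, so some $j'\in Q\cup\{q\}$ has an accurate screening estimate. That estimate is at least the estimate of every arm outside $Q$. Since the audits are accurate too, $M_r\le\mu^*+\ep_r$, whether or not $Q=S$. This gives the bounds on $\theta_{r+1}$ and shows $j^*\in S_{r+1}$. A survivor that lies in $Q$ or outside $U_r$ has mean at least $\theta_{r+1}-\ep_r\ge\mu^*-4\ep_r$.

Now assume $G$. If the run ends during some Step~1, then $\mu_f=\mu^*$. Otherwise consider phase $R$. If $f\in Q$, we are done. If not, no arm of $Q$ survives, so $f=q$ and $M_R$ is the screening estimate of $q$. Were $j'$ in $Q$, its audit would return at least $M_R-2\ep_R$, and it would survive. So $j'=q$, which means $f\notin U_R$.
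\end{proof}

We also need a crude bound that holds outside $G$. Let $D_r$ be the largest difference between two means in $S_r$, with $D_r=0$ if phase $r$ does not start.

\begin{lemma}\label{lem:rho}
There is a random variable $\rho\ge0$ with $\E\rho^2=O(\ell)$ such that $D_r\le\rho\ep_r$ for all $r$.
\end{lemma}
\begin{proof}
Let $\xi\ge0$ be the largest error of any estimate in the run, where errors in phase $r$ are divided by $\ep_r$. A phase has at most $3K$ estimates. By Lemma~\ref{lem:tail}, for $u\ge1$,
\[
\Pr[\xi>u]\le\sum_{d\ge1}6Ke^{-8du^2}\le12Ke^{-8u^2}.
\]
So $\E\xi^2=O(\ell)$. The final estimates of the arms in $S_{r+1}$ lie in an interval of length $2\ep_r$, which gives $D_{r+1}\le(2+2\xi)\ep_r$. Since $D_0\le1$, we may take $\rho=4+4\xi$.
\end{proof}

\subsection{Regret of a Run}
\begin{lemma}\label{lem:run}
For every $R$, the plays that $\run(R)$ makes within the horizon, including those after it commits, have expected regret $O(\ep_RT)$.
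\end{lemma}
\begin{proof}
Let $\nu_r$ be the largest mean in $S_r$. Call $(\nu_r-\mu_i)_+$ the \emph{excess} of a play of $i$ in phase $r$. Since $\mu_f\le\nu_r$, the regret is at most $T(\mu^*-\mu_f)$ plus the total excess of all audits and screenings.

\emph{The final arm.} On $G$ we have $\mu^*-\mu_f\le4\ep_R$. If $G_r$ is the first event to fail, then $S_r$ contains both $j^*$ and $f$, so $\mu^*-\mu_f\le D_r$. As $D_r$ is determined before phase $r$, Lemmas~\ref{lem:good} and~\ref{lem:rho} give
\[
\E[\mu^*-\mu_f]\le4\ep_R+\sum_r\frac{5^{-d_r}}{\ell}\cdot2^{d_r-1}\ep_R\,\E\rho=O(\ep_R).
\]

\emph{Audits.} If $i\in S_{r'}$ with $r'\le r$, then $\nu_r-\mu_i\le D_{r'}$. So the excess of any arm $i$ is at most $\rho g_i$. An audit of $j$ makes at most $2\ell\lambda_r/w_{ij}$ plays, and thus has excess at most $2\ell\lambda_r\rho p_j$. By Lemma~\ref{lem:plan}, the audits of phase $r$ have total excess at most $4\lambda_rb_r\rho/\ell$.

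\emph{Screening.} Let $X_r:=\sum_in_i(\nu_r-\mu_i)_+$, or $0$ if Step~2 is not reached. This quantity is fixed before the Poisson counts are drawn, so the expected excess of screening is $\lambda_r\E X_r$. We always have $X_r\le\rho\,g\cdot n\le\rho b_r$.

On $G$, split the mass of $n$ into three parts.
\begin{itemize}
\item Mass added to an arm while it is outside $S$ has cost $1$ in the current design, and excess at most $1$.
\item Mass added to an arm in $S$ with $\mu_i\ge\mu^*-8\ep_r$ has cost $\ep_r$, and excess at most $8\ep_r$.
\item The rest is added to arms in $S$ with $\mu_i<\mu^*-8\ep_r$. This requires $r\ge1$, and by Lemma~\ref{lem:correct} such an arm lies in $U_{r-1}$. Since $\theta_r\ge\mu^*-6\ep_r$, an audit would remove it. So it gains mass at most $\ell^2p_i/\ep_r$ while it is in $S$.
\end{itemize}
The first two parts contribute at most $8b_r$ to $X_r$. Since prices do not increase, the third contributes at most $\rho\ell^2\cdot b_{r-1}/\ell^3=2\rho b_r/\ell$.

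Altogether, the expected excess of phase $r$ is at most
\[
\lambda_rb_r\Big(8+\frac{6\,\E\rho}{\ell}+\E[\rho\one_{G^c}]\Big)=O(\lambda_rb_r),
\]
because $\E[\rho\one_{G^c}]\le\sqrt{\E\rho^2\cdot\Pr[G^c]}=O(1)$. Finally, $\lambda_rb_r=48d_r2^{-d_r}\ep_RT$, and these terms sum to $O(\ep_RT)$.
\end{proof}

\subsection{Completing the Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\ep^*=\crit(hB)$. We may assume $\ep^*<1/2$, since regret never exceeds $T$. Every design has $\sum_in_i\ge1$, so $B(\ep)\ge\ep$ and $\ep^*\ge T^{-1/2}$. Hence some $R$ on the algorithm's list has $\ep^*<\ep_R\le2\ep^*$. By Lemma~\ref{lem:basic}, $hB(\ep_R)\le\ep_R^3T$, and for $r\le R$,
\[
B(\ep_r)\le\frac{\ep_r}{\ep_R}B(\ep_R)\le b_r .
\]
So $\run(R)$ never aborts. By Lemma~\ref{lem:run}, the regret is at most $\sum_{R'\ge R}O(\ep_{R'}T)=O(\ep^*T)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}]
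Theorems~\ref{thm:lower} and~\ref{thm:upper} and Lemma~\ref{lem:basic} give
\[
\frac{T\crit(B)}{182}\le\opt\le\reg(\scr)\le O(\sqrt h)\cdot T\crit(B).
\]
The same lemma gives $\crit(\Phi)/\sqrt{2+h}\le\crit(B)\le\sqrt e\,\crit(\Phi)$. This proves both regret statements.

A phase computes at most $K$ designs, so there are $O(K\log^2(2T))$ in all. Each is a convex program in $K$ variables. It is enough to find a $b_r$-design whenever a $(b_r/2)$-design exists, which the ellipsoid method does in polynomial time. This replaces $hB$ by $2hB$ in the proof of Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Rewards in $[0,1]$ satisfy (U) by Hoeffding's lemma, however they are correlated across arms. Independent Bernoulli rewards satisfy (L), since the divergence between means $p$ and $q$ is at most $(p-q)^2/(q(1-q))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
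Let $M=\lceil\max w_{ij}\rceil$, and consider a virtual problem with matrix $W/M$ and horizon $MT$. Averaging $M$ virtual plays simulates one real play, so the virtual optimum is at most $M\cdot\opt$.

Conversely, one real play simulates $M$ virtual ones. Given $X\sim N(\mu_j,1/w)$, draw independent $Y_1,\ldots,Y_M\sim N(0,M/w)$ with average $\bar Y$. Then the variables $X+Y_m-\bar Y$ are independent with law $N(\mu_j,M/w)$. Run $\scr$ on the virtual problem in this way, storing unused observations. If it plays arm $i$ virtually $N_i$ times, we play it $\lceil N_i/M\rceil$ times. These counts sum to at least $T$, and we stop after $T$ real plays. The real regret is at most $1/M$ times the virtual regret, plus $K$.
\end{proof}

\section{Separating Examples}\label{sec:examples}
In the first example, two groups of arms call for different precision thresholds.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
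Let $K=m^2$ and $w_{ii}=1$. Take $m$ isolated arms, and a cluster of $K-m$ arms that observe one another with precision $1/m$. All other precisions are $0$. Then $\alpha(\eta)=m+1$ for $\eta\le1/m$, and $\alpha(\eta)=K$ otherwise. So $\alpha^*=K$.

Given $S$, put mass $1$ on each isolated arm of $S$, and mass $m\ln K$ on one cluster arm of $S$ if there is one. Every $j\in S$ has $x_j\ge1$ and $a_j=\ep$, and $\sum_{j\in S}a_je^{-x_j}\le\ep(m+1)$. Hence $B(\ep)\le\ep m\ell$, and Theorem~\ref{thm:upper} gives $\opt=O(\sqrt{hm\ell T})$.
\end{proof}

The second example rewards repeated adaptation, which a two-stage plan cannot imitate. We solve it by median elimination~\cite{EMM02}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $k\ge2$ be a power of two and let $d=2^k$. Take $kd$ \emph{base arms}, which observe nothing. For each set of $d$ base arms, add a \emph{probe} that observes this set and all probes with precision $1$. Then $2^d\le K\le2^{kd+1}$, so $h=\Theta(k)$.

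Let $S$ be the set of base arms, so that $a_j=1$ on $S$. If an allocation puts mass $z$ on the probes, the average of $x_j$ over $S$ is $z/k$. By convexity,
\[
\Phi(\ep)\ge\min_{z\ge0}\big(z+kd\,e^{-z/k}\big)=k(1+\ln d)\ge k^2\ln2 .
\]
So $\Psi=\Omega(k^{2/3}T^{2/3})$ for large $T$.

To bound $\opt$, let $\ep=(k/T)^{1/3}\le1$. In stage $s=0,\ldots,\log_2k-1$, cover the $kd/2^s$ remaining base arms by $k/2^s$ probes. Play each of these probes $\lceil1.5^s/\ep^2\rceil$ times, and keep the empirically better half of the arms. The best remaining mean drops by more than $u$ only if the best arm is underestimated by more than $u/2$, or half of the arms are overestimated by more than $u/2$. By the Gaussian tail bound and Markov's inequality, this has probability at most $3\exp(-1.5^su^2/(8\ep^2))$. So the expected drops sum to $O(\ep)$.

Next, play the probe of the last $d$ arms $\lceil k/\ep^2\rceil$ times, and let $f$ be the empirically best of them. This loses a further $O(\ep\sqrt{(\ln d)/k})=O(\ep)$ in expectation. We have used $O(k/\ep^2)$ plays so far.

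Finally, run $\scr$ on the probes together with $f$. In this smaller problem, every $S$ with $|S|\ge2$ contains a probe. Put mass $\ln K$ on it, and mass $1$ on a probe that observes $f$. This shows $B(\delta)\le1+\delta\ln K$ for all $\delta$. By Theorem~\ref{thm:upper}, the regret against the best arm of the smaller problem is $O(k^{1/3}T^{2/3})$ for large $T$. In total,
\[
\opt=O\big(k/\ep^2+\ep T+k^{1/3}T^{2/3}\big)=O(k^{1/3}T^{2/3})=O(\Psi/h^{1/3}).\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusions}
We determined the minimax regret of stochastic bandits with noisy side observations, for each matrix and horizon, up to a factor $O(\sqrt{\log\log K})$. The bound is attained by an efficient algorithm that screens arms jointly and audits a few of them. Several questions remain.

\begin{itemize}
\item Is there a polynomial-time constant approximation to $\opt$? By Theorem~\ref{thm:gap}, such an algorithm would have to beat $\Psi$ on some matrices.
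\item What is the largest possible ratio $\Psi/\opt$? Our results place it between the orders $h^{1/3}$ and $h^{1/2}$.
\item Can the regret against adversarial reward sequences be described to the same precision? Our audits rely on the means being fixed.
\end{itemize}

\end{document}
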